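\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\uqg}{U_q(\mathfrak{g})}
\newcommand{\ot}{\otimes}
\newcommand{\Alt}{\mathrm{Alt}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newenvironment{pf}{\noindent{\bf Proof:}}{$\blacksquare$\medskip}

\title{A short proof of the AS-Cohen-Macaulay property for quantum
flag manifolds of minuscule weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of S.~Kolb's theorem that minuscule quantum
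flag manifolds are AS-Cohen-Macaulay, together with their Schubert
varieties, big cells, and determinantal varieties. The theorem is read
off from one exact sequence, which resolves a hyperplane section of a
Schubert variety by smaller Schubert varieties. Neither straightening
laws nor the $R$-matrix are needed. The AS-Gorenstein property of the
flag manifolds and their big cells is obtained without case
distinctions.
\end{abstract}

\noindent{\bf 2020 MSC:} 16E65, 17B37, 20G42

\noindent{\bf Keywords:} Quantum flag manifolds, minuscule weights,
Cohen-Macaulay, Gorenstein

\section{Introduction}
Homogeneous coordinate rings of Schubert varieties are Cohen-Macaulay,
and one expects the same of their quantisations. In the graded
noncommutative setting the appropriate notion is the AS-Cohen-Macaulay
property. S.~Kolb \cite{Kolb} established it for the quantum flag
manifolds of minuscule weight, their Schubert varieties, big cells,
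and determinantal varieties. He also showed that the flag manifolds
and the big cells are AS-Gorenstein. The ground field is arbitrary,
and the deformation parameter is any nonzero element which is not a
root of unity.

Kolb's proof combines the universal $R$-matrix, Seshadri's standard
monomial theory \cite{Ses}, and a primeness theorem of A.~Joseph
\cite{Jos} to verify the axioms of a quantum graded algebra with a
straightening law. The homological work is then done by the theory of
such algebras on wonderful posets, due to T.H.~Lenagan and L.~Rigal
\cite{LR06}. A second proof for flag manifolds and Schubert varieties,
which covers all dominant weights, was found by L.~Rigal and
P.~Zadunaisky \cite{RZ}. It rests on canonical bases, their string
parametrisation, and degeneration to twisted semigroup algebras.

In this paper Kolb's results are proved in their full generality
without any of these theories. Let $A^\mu$ be the quantum Schubert
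variety belonging to a weight $\mu$ of the minuscule representation,
other than the highest one, and let $f_\mu$ be its extremal
coordinate. We show that there is an exact sequence
\begin{align*}
 0\rightarrow A^\mu/f_\mu A^\mu\rightarrow
 \bigoplus_{\alpha}A^{\mu+\alpha}\rightarrow
 \bigoplus_{\{\alpha,\beta\}}A^{\mu+\alpha+\beta}\rightarrow
 \cdots\rightarrow 0,
\end{align*}
where the sums run over sets of simple roots which pair negatively
with $\mu$. By induction the depth drops by exactly one from each
direct sum to the next, and this determines the depth of $A^\mu$. The
induction involves only the Schubert varieties themselves, so no
larger class of algebras has to be studied. The only commutation
relations required are immediate from the coproduct. Localising the
sequence takes care of big cells and determinantal varieties.

We take for granted the basic representation theory of $\uqg$, some
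standard facts on graded rings, and, for the AS-Gorenstein property
only, the noncommutative version of Stanley's Theorem. Everything else
is proved, but several of the ideas are old. Induction through the
extremal hyperplane section goes back to M.~Hochster, D.~Laksov, and
C.~Musili \cite{Hoc}, \cite{Lak}, \cite{Mus}. Proposition \ref{count}
is Seshadri's character formula, and we derive it by Demazure's
operators \cite{Dem} in the manner of \cite{Lit}. The linear
independence argument in Proposition \ref{basis} is Hodge's
\cite{Hod}, and is also used in \cite{Kolb}. Lemmas \ref{domain} and
\ref{normal} are known, cp.~\cite[Chapters 9, 10]{Jos}. The relation of
the exact sequence to earlier work is explained in Remark
\ref{credit}. What we contribute is its use in place of the theory of
straightening laws, and the resulting direct route from the
definitions to the theorem.

Section \ref{prelim} contains the combinatorics of minuscule weights.
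The algebras are introduced in Section \ref{quantum}, which ends with
the exact sequence. The AS-Cohen-Macaulay property is proved in
\ref{main} and the AS-Gorenstein property in \ref{gor}.

\section{Preliminaries}\label{prelim}

\subsection{Minuscule weights}
Let $\gfrak$ be a complex semisimple Lie algebra with simple roots
$\pi=\{\alpha_1,\dots,\alpha_r\}$, positive roots $\Delta^+$, and Weyl
group $W$. Let $\rho$ be half the sum of the positive roots. The
invariant form $(\cdot,\cdot)$ is normalised so that
$(\alpha,\alpha)=2$ for the short roots of each simple component.
Weights are ordered by $\mu\le\nu$ if $\nu-\mu\in\N_0\pi$.

We fix a minuscule weight $\lambda=\omega_s$ and put
$S=\pi\setminus\{\alpha_s\}$. The weights of the simple module
$V(\lambda)$ have multiplicity one and form the orbit
$\Omega=W\lambda$, and $(\mu,\alpha^\vee)\in\{-1,0,1\}$ for all
$\mu\in\Omega$ and all roots $\alpha$. The stabiliser of $\lambda$ is
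the parabolic subgroup $W_S$. We index Schubert varieties by the
weights $\mu=w\lambda$ rather than by the cosets $wW_S$. Let
$\lambda_0$ be the lowest weight in $\Omega$. For $\mu\in\Omega$ let
$\ell(\mu)$ be the height of $\lambda-\mu$, and define
\begin{align*}
 D(\mu)=\{\alpha\in\pi\,|\,(\mu,\alpha^\vee)=-1\},\qquad
 \mu_J=\mu+\sum_{\alpha\in J}\alpha\quad\mbox{for }J\subseteq D(\mu).
\end{align*}
Whenever a simple root $\alpha$ has been fixed, $\mu^+$ and $\mu^-$
denote the larger and the smaller of the weights $\mu$ and
$s_\alpha\mu$.

\begin{lemma}\label{weights}
Let $\mu,\nu\in\Omega$.
\begin{enumerate}
\item If $\mu<\nu$ then $\mu+\alpha\le\nu$ for some $\alpha\in D(\mu)$.
\item One has $\mu_J\in\Omega$ for all $J\subseteq D(\mu)$.
\item For any $\alpha\in\pi$ one has $\nu^+\ge\mu$ if and only if
$\nu\ge\mu^-$.
\end{enumerate}
\end{lemma}
\begin{pf}
1. The vectors $\mu\neq\nu$ have the same length, so
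$(\mu,\nu-\mu)<0$. Hence $(\mu,\alpha)<0$ for some simple root
$\alpha$ occurring in $\nu-\mu$.

2. Assume that $\mu_J\in\Omega$ and $\alpha\in D(\mu)\setminus J$.
Then $(\mu_J,\alpha^\vee)\le(\mu,\alpha^\vee)=-1$, so equality holds
and $\mu_J+\alpha=s_\alpha\mu_J\in\Omega$.

3. The weights $\nu^+-\mu$ and $\nu-\mu^-$ coincide unless exactly one
of the equations $(\nu,\alpha^\vee)=-1$ and $(\mu,\alpha^\vee)=1$
holds. In that case they are $\gamma=\nu-\mu+\alpha$ and
$\gamma-\alpha$ in some order, and $(\gamma,\alpha^\vee)>0$. So if
$\gamma\ge0$, then $\alpha$ occurs in $\gamma$ and
$\gamma-\alpha\ge0$. The converse is clear.
\end{pf}

\subsection{A character formula}
For $\mu\in\Omega$ and $n\in\N_0$ consider the element
\begin{align*}
 c_n(\mu)=\sum_{\mu\le\nu_1\le\dots\le\nu_n}e^{\nu_1+\dots+\nu_n}
\end{align*}
of the group ring of the weight lattice, where all $\nu_i$ lie in
$\Omega$ and $c_0(\mu)=1$.

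\begin{proposition}\label{count}
The character of $V(n\lambda)$ is $c_n(\lambda_0)$. In particular
$\dim V(n\lambda)$ is the number of chains $\nu_1\le\dots\le\nu_n$ in
$\Omega$.
\end{proposition}
\begin{pf}
For $\alpha\in\pi$ put
$\partial_\alpha g=(g-e^{-\alpha}s_\alpha g)/(1-e^{-\alpha})$. This
operator is a projection onto the $s_\alpha$-invariants and is linear
over them. We claim that
\begin{align}\label{dem}
 \partial_\alpha c_n(\mu)=c_n(\mu^-)\qquad\mbox{for all }\mu\in\Omega.
\end{align}
The case $n=0$ is clear. For $n>0$ write
$c_n(\mu)=\sum_{\nu\ge\mu}t_\nu$ with $t_\nu=e^\nu c_{n-1}(\nu)$. If
$(\nu,\alpha^\vee)\le0$ then $c_{n-1}(\nu)$ is $s_\alpha$-invariant by
induction. If $(\nu,\alpha^\vee)=1$ then
$\partial_\alpha(e^\nu g)=e^\nu g+e^{\nu-\alpha}\partial_\alpha g$ for
all $g$. Therefore $\partial_\alpha t_\nu$ equals $0$, $t_\nu$, or
$t_\nu+t_{\nu-\alpha}$ according as $(\nu,\alpha^\vee)$ is $-1$, $0$,
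or $1$. Thus $\partial_\alpha c_n(\mu)$ is the sum of all $t_\nu$ with
$\nu^+\ge\mu$, and (\ref{dem}) follows from Lemma \ref{weights}.3.

By (\ref{dem}) the element $c=c_n(\lambda_0)$ is $W$-invariant, and it
is obtained from $c_n(\lambda)=e^{n\lambda}$ by a sequence of
operators $\partial_\alpha$. These operators do not change
$\Alt(g)=\sum_{w\in W}\det(w)\,w(e^\rho g)$, because
$e^\rho(\partial_\alpha g-g)=e^{\rho-\alpha}(g-s_\alpha
g)/(1-e^{-\alpha})$ is $s_\alpha$-invariant. Hence
$c\,\Alt(1)=\Alt(c)=\Alt(e^{n\lambda})$, and the Weyl character
formula completes the proof.
\end{pf}

\section{Quantum flag manifolds}\label{quantum}

\subsection{The homogeneous coordinate ring}
Let $\field$ be any field and let $q\in\field\setminus\{0\}$ not be a
root of unity. We use the algebra $\uqg$ of \cite[Chapter 4]{Jan}.
Thus $K_i$ acts on vectors of weight $\mu$ by $q^{(\mu,\alpha_i)}$, and
\begin{align*}
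 \Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad
 \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.
\end{align*}
Let $U^+$ be the subalgebra generated by the $E_i$. Finite dimensional
modules of type one are semisimple, and the simple ones have the same
characters as for $\gfrak$ \cite[5.15, 6.26, 8.30]{Jan}. From now on
$V(n\lambda)$ denotes the simple $\uqg$-module.

Choose a weight basis $\{v_\mu\,|\,\mu\in\Omega\}$ of $V(\lambda)$
with dual basis $\{f_\mu\}$, and realise $V(n\lambda)$ as the
submodule of $V(\lambda)^{\ot n}$ generated by $v_\lambda^{\ot n}$. As
all elements of $\Omega$ have the same length, $v_\mu^{\ot n}$ spans
the weight space of weight $n\mu$ in $V(\lambda)^{\ot n}$. Hence it
lies in $V(n\lambda)$. The quantum flag manifold is the graded algebra
\begin{align*}
 A=S_q[G/P_S]=\bigoplus_{n\ge0}A_n,\qquad A_n=V(n\lambda)^\ast,
\end{align*}
in which the product of $g\in A_m$ and $h\in A_n$ is the restriction
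of $g\ot h$ to $V((m+n)\lambda)$. It is generated by the $f_\mu$, and
$\uqg$ acts on it from the right by $(gu)(v)=g(uv)$. We call
$g\in A_n$ a weight vector of weight $\xi$ if it vanishes on all
weight spaces of $V(n\lambda)$ of weight different from $\xi$.

The following lemma is needed only in \ref{gor}.
\begin{lemma}\label{domain}
The algebra $A$ is a domain.
\end{lemma}
\begin{pf}
Otherwise, as degree and weight grade $A$ by an orderable group, there
are nonzero weight vectors $g\in A_m$, $h\in A_n$ with $gh=0$. For
these $m,n$ choose them with minimal sum of weights. Given $i$, let
$a,b$ be maximal with $gE_i^a\neq0\neq hE_i^b$. Then $0=(gh)E_i^{a+b}$
is the product of $(gE_i^a)(hE_i^b)$ with a power of $q$ and a nonzero
$q$-binomial coefficient. Minimality forces $a=b=0$. So $g$ and $h$
are annihilated by all $E_i$ and have the weights $m\lambda_0$ and
$n\lambda_0$. But then $gh$ does not vanish on
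$v_{\lambda_0}^{\ot(m+n)}$.
\end{pf}

\subsection{Quantum Schubert varieties}\label{schubert}
For $\mu\in\Omega$ define
\begin{align*}
 Q_\mu=\bigoplus_{n\ge0}\big(U^+v_\mu^{\ot n}\big)^\perp\subset A,
 \qquad A^\mu=A/Q_\mu.
\end{align*}
The space $Q_\mu$ is spanned by weight vectors, and it is an ideal
because $U^+v_\mu^{\ot(m+n)}\subseteq U^+v_\mu^{\ot m}\ot
U^+v_\mu^{\ot n}$. Note that $A^{\lambda_0}=A$ and
$A^\lambda=\field[f_\lambda]$. If $\alpha_i\in D(\mu)$ then
$E_i^nv_\mu^{\ot n}$ is a nonzero multiple of
$v_{\mu+\alpha_i}^{\ot n}$. Hence Lemma \ref{weights}.1 gives
\begin{align}\label{order}
 \mu\le\nu\ \Rightarrow\ Q_\mu\subseteq Q_\nu,\qquad\qquad
 f_\nu\in Q_\mu\ \Leftrightarrow\ \nu\not\ge\mu.
\end{align}
In \cite{Kolb} the quantum Schubert variety $S^w_q[G/P_S]$ is defined
as the quotient of $A$ by the ideal generated by
$Q_{w\lambda}\cap A_1$. Proposition \ref{basis} will show that it
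equals $A^{w\lambda}$.

\begin{lemma}\label{normal}
Let $\mu\in\Omega$ and let $g\in A_n$ have weight $\xi$.
\begin{enumerate}
\item One has $f_\mu g-q^{(\mu,\xi-n\mu)}gf_\mu\in Q_\mu$, and
$f_\mu g\in Q_\mu$ only if $g\in Q_\mu$. Thus $f_\mu$ is regular and
normal in $A^\mu$.
\item One has $gf_\lambda=q^{(\lambda,\xi-n\lambda)}f_\lambda g$, and
$f_\lambda$ is regular in $A$.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $u$ be a product of generators $E_i$, of total weight $\beta$.
Expand $u(v_\mu^{\ot(n+1)})$ by the coproduct. The functional $f_\mu$
annihilates every term in which some $E_i$ has acted on its tensor
factor. Therefore
\begin{align*}
 (f_\mu g)\big(uv_\mu^{\ot(n+1)}\big)
 =q^{(\mu,\beta)}g\big(uv_\mu^{\ot n}\big),\qquad
 (gf_\mu)\big(uv_\mu^{\ot(n+1)}\big)=g\big(uv_\mu^{\ot n}\big).
\end{align*}
Both expressions vanish unless $\beta=\xi-n\mu$, and 1.~follows. The
same calculation with $v_\lambda$ and products of the $F_i$ proves
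2., since these products applied to $v_\lambda^{\ot n}$ span
$V(n\lambda)$.
\end{pf}

\subsection{Quantum big cells and determinantal varieties}\label{cells}
By Lemma \ref{normal}.2 we may invert $f_\lambda$. The quantum big
cell and the quantum determinantal varieties are the degree zero parts
\begin{align*}
 B=A[f_\lambda^{-1}]_0,\qquad B^\mu=A^\mu[f_\lambda^{-1}]_0.
\end{align*}
Thus $B^{\lambda_0}=B$ and $B^\lambda=\field$. These algebras are
generated by the elements $b_\nu=f_\nu f_\lambda^{-1}$ with
$\nu\neq\lambda$. As in \cite{Kolb} they are graded by letting
$\deg b_\nu$ be the coefficient of $\alpha_s$ in $\lambda-\nu$. This
number is positive because $(\lambda,\lambda-\nu)>0$.

The functor $M\mapsto(M\ot_AA[f_\lambda^{-1}])_0$ on graded right
$A$-modules is exact. It sends $A^\mu$ to $B^\mu$ and $f_\mu A^\mu$ to
$b_\mu B^\mu$. Left multiplication by $f_\mu$ on $A^\mu$ remains
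injective after localisation, and by Lemma \ref{normal} the element
$b_\mu$ commutes in $B^\mu$ with each generator up to a power of $q$.
Hence $b_\mu$ is regular and normal in $B^\mu$.

To treat both families at once, we let $(R^\mu,x_\mu)$ stand either
for $(A^\mu,f_\mu)$ throughout or for $(B^\mu,b_\mu)$ throughout.

\subsection{Standard monomials}
A product $f_{\nu_1}\cdots f_{\nu_n}$ with $\nu_1\le\dots\le\nu_n$ is
called a standard monomial beginning with $\nu_1$. The empty product
is counted as beginning with $\lambda$. Let $T_\nu$ be the span of the
standard monomials beginning with $\nu$.

\begin{proposition}\label{basis}
One has $A=\bigoplus_{\nu\in\Omega}T_\nu$ and
$Q_\mu=\bigoplus_{\nu\not\ge\mu}T_\nu$. In particular $Q_\mu$ is
generated by the $f_\nu$ with $\nu\not\ge\mu$.
\end{proposition}
\begin{pf}
We show by induction on $n$ that, for all $\mu$, the standard
monomials of degree $n$ beginning with weights $\ge\mu$ are linearly
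independent modulo $Q_\mu$. This is clear for $n=0$. For $n>0$ write a
nontrivial relation as $\sum_{\nu\ge\mu}f_\nu g_\nu\in Q_\mu$, where
$g_\nu$ is a combination of standard monomials of degree $n-1$
beginning with weights $\ge\nu$. Take $\nu$ maximal such that the
combination $g_\nu$ is nontrivial. Then (\ref{order}) gives
$f_\nu g_\nu\in Q_\nu$. So $g_\nu\in Q_\nu$ by Lemma \ref{normal}.1,
contrary to the induction hypothesis.

The case $\mu=\lambda_0$ and Proposition \ref{count} now show that the
standard monomials form a basis of $A$. Those beginning with a weight
$\not\ge\mu$ lie in $Q_\mu$ by (\ref{order}), and the others are
independent modulo $Q_\mu$.
\end{pf}

Recall that a connected graded algebra whose augmentation ideal is
generated by a finite normalising sequence of homogeneous elements is
noetherian \cite[Lemma 8.2]{ATV} and has enough normal elements
\cite[p.~392]{Zha}.

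\begin{cor}\label{noeth}
The algebras $A^\mu$ and $B^\mu$ are noetherian and have enough normal
elements.
\end{cor}
\begin{pf}
Enumerate $\Omega=\{\mu_1,\dots,\mu_N\}$ so that $\mu_i<\mu_j$ implies
$i<j$. By Proposition \ref{basis} the ideal
$I_k=\bigcap_{j\ge k}Q_{\mu_j}=\bigoplus_{j<k}T_{\mu_j}$ is generated
by $f_{\mu_1},\dots,f_{\mu_{k-1}}$. For any $\nu$, a $q$-commutator of
$f_{\mu_k}$ and $f_\nu$ lies in $Q_{\mu_k}$ by Lemma \ref{normal}.1.
It also lies in $Q_{\mu_j}$ for $j>k$, as $f_{\mu_k}$ does. Hence it
lies in $I_k$, and $f_{\mu_1},\dots,f_{\mu_N}$ is a normalising
sequence in $A$. Multiplying these quadratic relations by
$f_\lambda^{-2}$ shows that $b_{\mu_1},\dots,b_{\mu_{N-1}}$ is a
normalising sequence in $B$. Both sequences pass to quotients.
\end{pf}

\subsection{The exact sequence}
Fix $\mu\in\Omega\setminus\{\lambda\}$ and put $m=|D(\mu)|\ge1$. In
view of Lemma \ref{weights}.2 we may define
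\begin{align*}
 C^k=\bigoplus_{J\subseteq D(\mu),\ |J|=k}R^{\mu_J},
 \qquad k=0,\dots,m.
\end{align*}
For $\alpha_i\in D(\mu)\setminus J$ there is a projection
$R^{\mu_J}\rightarrow R^{\mu_J+\alpha_i}$ by (\ref{order}). We multiply
it by $(-1)^p$, where $p$ is the number of $\alpha_j\in J$ with $j<i$.
These maps make $C^\bullet$ a complex of graded $R^\mu$-bimodules with
$C^0=R^\mu$.

\begin{proposition}\label{exact}
The following sequence is exact:
\begin{align*}
 0\rightarrow R^\mu/x_\mu R^\mu\rightarrow C^1\rightarrow
 C^2\rightarrow\cdots\rightarrow C^m\rightarrow0.
\end{align*}
\end{proposition}
\begin{pf}
By the exactness of the functor in \ref{cells} it suffices to consider
$R^\mu=A^\mu$. For $\nu\ge\mu$ let $D_\nu$ be the set of those
$\alpha\in D(\mu)$ which occur in $\nu-\mu$. Then $\nu\ge\mu_J$ if and
only if $J\subseteq D_\nu$. So by Proposition \ref{basis} the space
$T_\nu$ survives in $A^{\mu_J}$ if $J\subseteq D_\nu$, and maps to zero
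otherwise. As a complex of vector spaces, therefore,
\begin{align*}
 C^\bullet=\bigoplus_{\nu\ge\mu}T_\nu\ot\Lambda^\bullet(\field^{D_\nu}),
\end{align*}
where the differential is exterior multiplication by the sum of the
basis vectors of $\field^{D_\nu}$. Such a summand is exact if $D_\nu$
is nonempty. By Lemma \ref{weights}.1 this is the case for all
$\nu\neq\mu$. Hence the only cohomology of $C^\bullet$ is $T_\mu$ in
degree zero. Finally $T_\mu=f_\mu A^\mu$ in $A^\mu$, because $A^\mu$
is spanned by the standard monomials beginning with weights $\ge\mu$.
\end{pf}

\begin{remark}\label{credit}\upshape
The complex $C^\bullet$ is the Mayer-Vietoris complex of the ideals of
the Schubert divisors. See \cite{CT} for such complexes in commutative
algebra. The description of $H^0$ is Pieri's formula,
cp.~\cite[Lemma 2.2.1]{LR08}. In the commutative case the Euler
characteristic of $C^\bullet$ is the alternating sum over rook strips
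which appears in the $K$-theoretic Chevalley formula \cite{LP},
\cite[3.4]{BCMP}. $\square$
\end{remark}

\section{The AS-Cohen-Macaulay property}

\subsection{Depth and Gelfand-Kirillov dimension}
Let $R$ be a noetherian connected graded $\field$-algebra. The depth
of a graded left module $M$ is the least $i$ with
$\Ext^i_R(\field,M)\neq0$, and
$\gkdim R=\limsup\log(\dim R_{\le n})/\log n$. If $R$ has enough
normal elements, then it is AS-Cohen-Macaulay precisely when
\begin{align*}
 \depth_RR=\gkdim R=\depth_{R^\circ}R^\circ,
\end{align*}
where $R^\circ$ is the opposite algebra. This is the definition used
in \cite{Kolb}, and it agrees with the one by local cohomology
\cite[Remark 2.2.1]{LR06}. We need three standard facts.

\begin{lemma}\label{depth}
\begin{enumerate}
\item If $0\rightarrow M'\rightarrow M\rightarrow M''\rightarrow0$ is
exact and $\depth_RM>\depth_RM''$, then $\depth_RM'=\depth_RM''+1$.
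\item If $\bar R$ is a nonzero graded quotient algebra of $R$ and $M$
is a graded $\bar R$-module, then $\depth_RM=\depth_{\bar R}M$.
\item If $x\in R$ is regular, normal, and homogeneous of degree $a>0$,
and $\bar R=R/xR$, then $\depth_RR=\depth_{\bar R}\bar R+1$ and
$\gkdim R=\gkdim\bar R+1$.
\end{enumerate}
\end{lemma}
\begin{pf}
1. This is the long exact sequence for $\Ext$.

2. Use the spectral sequence
$\Ext^i_{\bar R}(\Tor^R_j(\bar R,\field),M)\Rightarrow
\Ext^{i+j}_R(\field,M)$. The graded modules $\Tor^R_j(\bar R,\field)$
are finite dimensional, hence iterated extensions of $\field$, and the
one for $j=0$ is $\field$. So all terms with $i<\depth_{\bar R}M$
vanish, and the term with $i=\depth_{\bar R}M$, $j=0$ is nonzero and
survives.

3. The left module $\Ext^j_R(\bar R,R)$ is zero for $j\neq1$ and is
$Rx^{-1}/R\cong\bar R$ for $j=1$. Change of rings gives Rees' Lemma,
$\Ext^{i}_R(\field,R)\cong\Ext^{i-1}_{\bar R}(\field,\bar R)$. Moreover
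$\dim R_{\le n}=\sum_{j\ge0}\dim\bar R_{\le n-ja}$, whence
$\dim R_{\le n}\le(n+1)\dim\bar R_{\le n}$ and
$\dim R_{\le(a+1)n}\ge n\dim\bar R_{\le n}$.
\end{pf}

\subsection{The main result}\label{main}
\begin{theorem}\label{CM}
For every $\mu\in\Omega$ the algebras $A^\mu$ and $B^\mu$ are
AS-Cohen-Macaulay, of dimension $\ell(\mu)+1$ and $\ell(\mu)$,
respectively. This applies in particular to the quantum flag manifold
$A$ and its big cell $B$.
\end{theorem}
\begin{pf}
Let $d$ be the asserted dimension of $R^\mu$. By Corollary \ref{noeth}
we have to show that the Gelfand-Kirillov dimension of $R^\mu$ and its
depth on either side are equal to $d$. We use induction on
$\ell(\mu)$. The claim is clear for $A^\lambda=\field[f_\lambda]$ and
$B^\lambda=\field$.

Let $\mu\neq\lambda$ and $\bar R=R^\mu/x_\mu R^\mu$. As
$\ell(\mu_J)=\ell(\mu)-|J|$, the induction hypothesis and Lemma
\ref{depth}.2 show that the left $R^\mu$-module $C^k$ has depth $d-k$
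for $1\le k\le m$. Let $Z^k$ be the kernel of the differential on
$C^k$. By Proposition \ref{exact} one has $Z^1\cong\bar R$, $Z^m=C^m$,
and exact sequences
\begin{align*}
 0\rightarrow Z^k\rightarrow C^k\rightarrow Z^{k+1}\rightarrow0,
 \qquad 1\le k<m.
\end{align*}
Descending from $k=m$, Lemma \ref{depth}.1 shows that $Z^k$ has depth
$d-k$. So $\bar R$ has depth $d-1$, over $R^\mu$ and hence over
itself. The same argument applies on the right. Moreover, $\bar R$
embeds into $C^1$ and maps onto each of its summands, so that
$\gkdim\bar R=d-1$. Since $x_\mu$ is regular, normal, and of positive
degree, Lemma \ref{depth}.3 completes the induction.
\end{pf}

\subsection{The AS-Gorenstein property}\label{gor}
As in \cite{Kolb} we use the following version of Stanley's Theorem
\cite[Theorem 6.2]{JZ}. A noetherian connected graded
AS-Cohen-Macaulay domain with enough normal elements is AS-Gorenstein
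if its Hilbert series satisfies
\begin{align}\label{pali}
 H(t^{-1})=\pm t^aH(t)
\end{align}
as a rational function, for some $a\in\Z$.

\begin{theorem}
The algebras $A$ and $B$ are AS-Gorenstein.
\end{theorem}
\begin{pf}
Both algebras are domains by Lemma \ref{domain}. In view of Corollary
\ref{noeth} and Theorem \ref{CM} only (\ref{pali}) has to be checked.
Let $\Phi\subseteq\Delta^+$ be the set of roots $\alpha$ with
$(\lambda,\alpha^\vee)=1$.

The algebra $B$ is the increasing union of the spaces
$A_nf_\lambda^{-n}$. By the Weyl character formula, the character of
$V(n\lambda)$ multiplied by $e^{-n\lambda}$ is
\begin{align*}
 \sum_{w\in W}\det(w)\,e^{n(w\lambda-\lambda)+w\rho-\rho}
 \prod_{\alpha\in\Delta^+}(1-e^{-\alpha})^{-1}.
\end{align*}
For large $n$ only the elements $w\in W_S$ contribute to any given
coefficient. By the denominator formula for $W_S$ the limit is
$\prod_{\alpha\in\Phi}(1-e^{-\alpha})^{-1}$. Hence
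$H_B(t)=\prod_{\alpha\in\Phi}(1-t^{d_\alpha})^{-1}$, where
$d_\alpha>0$ is the coefficient of $\alpha_s$ in $\alpha$. This
function satisfies (\ref{pali}).

For $A$, Weyl's dimension formula gives
\begin{align*}
 \dim A_n=p(n)=\prod_{\alpha\in\Phi}\frac{n+h_\alpha}{h_\alpha},
 \qquad h_\alpha=(\rho,\alpha^\vee).
\end{align*}
The longest element $w_S$ of $W_S$ permutes $\Phi$. The weight
$\rho+w_S\rho$ is orthogonal to $S$, so it equals $a\lambda$ for some
integer $a$. Thus $h_\alpha+h_{w_S\alpha}=a$ for $\alpha\in\Phi$, and
$p(-n-a)=(-1)^{|\Phi|}p(n)$. One can pass from $\alpha_s^\vee$ to the
highest coroot of its component by adding one simple coroot at a time,
and all coroots on the way come from $\Phi$. As
$h_{w_S\alpha_s}=a-1$, each of $1,\dots,a-1$ therefore occurs among
the $h_\alpha$, that is, $p(-1)=\dots=p(1-a)=0$. The usual reciprocity
for the generating function of a polynomial now yields
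\begin{align*}
 H_A(t^{-1})=-\sum_{n\ge1}p(-n)t^n=-\sum_{n\ge0}p(-n-a)t^{n+a}
 =(-1)^{|\Phi|+1}t^aH_A(t),
\end{align*}
as required.
\end{pf}

\end{document}
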